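\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Secant lines and the automorphisms of an affine quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\text{\bf R}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{.1in}}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

We give a short proof of Totaro's theorem that an affine quadric has only
affine-linear automorphisms when its quadratic part is anisotropic with first
Witt index 1 \cite[Theorem 2.3]{Totaro}. From the theory of quadratic forms we
need only Springer's theorem on extensions of odd degree, whose proof takes a
few lines and is included. One argument covers all fields, and it shows that
the regularity assumption made in \cite{Totaro} in characteristic 2 can be
dropped.

The difficulty is to control an automorphism along the projective quadric $Q$
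at infinity. Totaro starts from Karpenko's theorem that the two degrees of a
correspondence on $Q$ have the same parity \cite[Theorem 6.4]{Karpenko}. That
theorem was proved using algebraic cycles on $Q\times Q$, and was carried over
to characteristic 2 in \cite{EKM} and \cite{Totaro2}. It implies that $Q$ is
not ruled. Abhyankar's lemma on exceptional divisors then shows that an
automorphism is an isomorphism in codimension 1 on the projective closure, and
a comparison of section rings extends it everywhere.

The new step here is a direct proof that a rational map $\varphi$ from $Q$ to
itself has odd degree (Theorem \ref{odd}). Join each point $x$ of $Q$ to
$\varphi(x)$ by a line. By Springer's theorem, an even number of these lines
pass through the generic point of the ambient projective space. Now move that
point to the generic point of $Q$. One of the lines starts there,
$\deg\varphi$ of them end there, and the remaining ones lie inside $Q$. The
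remaining ones are even in number, by Springer's theorem again, and so
$\deg\varphi$ is odd. Section \ref{secant} carries out this count, which
requires no computation of Chow groups and no smoothness. Section \ref{auto}
deduces the main Theorem \ref{main} by looking at leading terms of
polynomials, so that ruledness, Abhyankar's lemma and section rings are not
needed either.

\section{Counting secant lines}
\label{secant}

This section shows that an anisotropic quadric with first Witt index 1 has no
rational map into a proper closed subset of itself. Fields are of any
characteristic, and the bilinear form $\langle u,v\rangle=q(u+v)-q(u)-q(v)$ of
a quadratic form $q$ may be degenerate or even zero. A form is
{\it anisotropic} if it vanishes only at the zero vector. We begin with
Springer's theorem \cite{Springer} and its classical proof.

\begin{lemma}
\label{springer}
An anisotropic quadratic form $\rho$ over a field $F$ stays anisotropic over
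$F(t_1,\ldots,t_m)$, and over every finite extension of $F$ of odd degree.
\end{lemma}

{\bf Proof. }
If $v$ is a nonzero vector over $F[t]$ of degree $e$, then $\rho(v)$ has degree
exactly $2e$, because $\rho$ does not vanish on the leading coefficient of $v$.
This gives the first statement, one variable at a time.

For the second, take a counterexample $(F,\rho,L)$ with $d=[L:F]$ odd and as
small as possible. No field lies strictly between $F$ and $L$, and so
$L=F[t]/(g)$ for some $g$. Lift an isotropic vector to a vector $v$ over $F[t]$
of degree less than $d$, and divide $v$ by the greatest common divisor of its
entries. Then $\rho(v)=gh$, where $h$ has odd degree less than $d$. An
irreducible factor $g'$ of $h$ of odd degree gives a smaller counterexample
$F[t]/(g')$.
\qed

Let $q$ be an anisotropic form of dimension $n\geq 2$ over a field $k$. It is
an irreducible polynomial, since a linear factor would have a nontrivial zero.
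So $Q=\{q=0\}\subset\P^{n-1}$ is a variety of dimension $n-2$. (Varieties are
integral, but need not be geometrically integral.) Let $K=k(Q)$. The {\it first
Witt index} $i_1(q)$ is the largest dimension of a subspace of $K^n$ on which
$q$ vanishes. Thus $i_1(q)=1$ says exactly that $Q_K$ contains no line defined
over $K$.

The {\it degree} of a rational map between varieties of the same dimension is
the degree of the extension of function fields if the map is dominant, and 0
otherwise. We use conservation of number in the following form. Let $Y$ be a
projective variety of dimension $n-1$, and let $\pi:Y\arrow\P^{n-1}$ be a
morphism whose image is not contained in $Q$. Write the divisor $\pi^*Q$ as a
sum $\sum m_EE$ of prime divisors. Then
\begin{equation}
\label{count}
\deg\pi=\sum_E m_E\deg(E\arrow Q).
\end{equation}
This is the projection formula $\pi_*\pi^*Q=(\deg\pi)Q$
\cite[Proposition 2.3(c)]{Fulton}. Concretely, both sides are 0 unless $\pi$ is
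dominant. In that case $\pi$ is finite and flat over the discrete valuation
ring of $\P^{n-1}$ along $Q$, and the two sides are the degrees of the generic
and the closed fiber.

\begin{theorem}
\label{odd}
Let $q$ be an anisotropic quadratic form over a field $k$ with $i_1(q)=1$. Then
every rational map $\varphi:Q\dashrightarrow Q$ over $k$ has odd degree. In
particular, $\varphi$ is dominant.
\end{theorem}

The statement is due to Karpenko in characteristic not 2
\cite[Theorem 6.4]{Karpenko}, to Elman, Karpenko and Merkurjev for smooth
quadrics in characteristic 2 \cite{EKM}, and to Totaro in general
\cite[Theorem 3.1]{Totaro2}. We keep one idea from Karpenko's argument, as
presented in \cite{Totaro2}: Springer's theorem is applied both to $q$ and to
the smaller form $q'$ that appears over $K$. There the two parities are related
by computing the Chow group of an open subset of $Q_K\times Q_K$ and
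intersecting with the diagonal, with a separate argument when $Q$ is nowhere
smooth. Here they are related by formula (\ref{count}). Joining corresponding
points by lines is an old device of enumerative geometry, familiar from the
coincidence formulas of Schubert and Pieri; see \cite[Chapter 16]{Fulton}. For
the real sum of $2^a+1$ squares, there is also a topological proof of the
theorem, by Qian and Tang \cite[section 3.3]{QT}.

\vspace{.1in}
{\bf Proof. }
Let $x\in Q(K)$ be the generic point, and let $y=\varphi(x)\in Q(K)$. If $y=x$,
then $\varphi$ is the identity. Otherwise, let $\ell\subset\P^{n-1}_K$ be the
line through $x$ and $y$. Since $i_1(q)=1$, this line is not contained in
$Q_K$. So it meets $Q_K$ exactly in $x$ and $y$, each with multiplicity 1.

The line $\ell$ defines a rational map from $Q$ to the Grassmannian of lines in
$\P^{n-1}$. The closure of its graph is a projective variety $B$ with function
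field $K$. Pulling back the universal line gives a $\P^1$-bundle $p:Y\arrow B$
with generic fiber $\ell$, together with a morphism $\pi:Y\arrow\P^{n-1}$ that
embeds each fiber as a line. We examine the terms of (\ref{count}) for this
$\pi$.

(a) {\it The degree of $\pi$ is even.} Indeed, $q$ is anisotropic over the
purely transcendental extension $k(\P^{n-1})$ of $k$, while it is isotropic
over $k(Y)$ because $k(Y)$ contains $k(B)=K$. By Lemma \ref{springer},
$\deg\pi$ cannot be odd.

(b) {\it The components $E$ that dominate $B$ contribute $1+\deg\varphi$.}
These components and their multiplicities can be read off on the generic fiber
$\ell$. They are the closures of $x$ and $y$, each with multiplicity 1. Both
have function field $K$, and their maps to $Q$ are birationally the identity
and $\varphi$.

(c) {\it Every other component $E$ has even degree over $Q$.} Since $E$ is a
prime divisor and $p(E)\neq B$, we have $E=p^{-1}(p(E))$. So $E$ is a union of
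fibers of $p$, and $\pi$ maps these fibers to lines contained in $Q$. We may
assume that $E$ dominates $Q$. View $L=k(E)$ as a finite extension of $K$ by
means of $\pi$. Then $\pi$ sends the generic point of $E$ to $x$, and the fiber
through that point gives a line in $Q_L$ passing through $x$.

Represent $x$ by a vector in $K^n$. The identity
$$q(w+tx)=q(w)+t\langle w,x\rangle$$
shows that $q$ induces a quadratic form $q'$ on $x^{\perp}/Kx$. It also shows
that $q'$ is isotropic over an extension of $K$ if and only if $Q$ contains a
line through $x$ defined over that extension. So $q'$ is isotropic over $L$,
and it is anisotropic over $K$ because $i_1(q)=1$. By Lemma \ref{springer},
$[L:K]$ is even.

Formula (\ref{count}) now reads $0\equiv 1+\deg\varphi\pmod 2$.
\qed

\section{Automorphism groups}
\label{auto}

We now compute the automorphism groups of the two affine varieties that have
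$Q$ at infinity: an affine quadric, and the complement of $Q$ in projective
space. In both cases Theorem \ref{odd} rules out the cancellation that a
nonlinear map would need in order to have an inverse.

For a vector space $V$ with a quadratic form, let
$PGO(V)\subset GL(V)/k^*$ consist of the classes of linear maps that multiply
the form by a nonzero constant. Let $PGO(W\subset V)$ be the stabilizer in
$PGO(V)$ of a subspace $W$.

\begin{theorem}
\label{main}
Let $k$ be any field, and let $f$ be a polynomial of degree 2 on $W=k^n$, where
$n\geq 2$. Suppose that the quadratic part $q$ of $f$ is anisotropic and that
$i_1(q)=1$. Give $V=W\oplus k$ the quadratic form obtained by homogenizing $f$,
so that $W$ carries the form $q$.

(1) The affine quadric $X=\{f=0\}$ has automorphism group $PGO(W\subset V)$.

(2) The variety $U=\P^{n-1}-\{q=0\}$ has automorphism group $PGO(W)$.
\end{theorem}

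This is \cite[Theorem 2.3]{Totaro}, without the assumption that $Q$ is regular
in characteristic 2. (The group in (2) is written there as $PGO(V)$, where $V$
has to be read as the space on which $q$ is defined.) Passing to leading terms
is a standard way to study polynomial maps of spheres; see Wood \cite{Wood},
and Qian and Tang \cite[section 3]{QT}, who combine it with Karpenko's theorem
to compare algebraic and topological degrees.

\vspace{.1in}
{\bf Proof. }
Let $z_1,\ldots,z_n$ be the coordinates on $W$. We use Theorem \ref{odd} in the
following form.
\begin{quote}
$(*)$ Let $H=(H_1,\ldots,H_n)$ be homogeneous polynomials of the same degree,
not all divisible by $q$, such that $q$ divides $q(H)$. If a homogeneous
polynomial $g$ is not divisible by $q$, then neither is $g(H)$.
\end{quote}
Indeed, $H$ defines a rational map $Q\dashrightarrow Q$. This map is dominant,
and so its image does not lie in the proper closed subset $Q\cap\{g=0\}$.

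(1) The leading form of a nonzero multiple of $f$ is divisible by $q$. On the
other hand, if a polynomial has the least degree in a nonzero class modulo $f$,
then its leading form is not divisible by $q$, since otherwise we could lower
the degree by subtracting a multiple of $f$.

Represent an automorphism of $X$ by polynomials $F=(F_1,\ldots,F_n)$, each of
least degree in its class. Let $d$ be the largest of their degrees, and let
$H_i$ be the homogeneous part of $F_i$ of degree $d$. Since $F$ is invertible
on $X$, there is a polynomial $G$ with
$$G(F)\equiv z_1\pmod f.$$
Choose $G$ of least degree $e$, and let $g$ be its leading form. We have
$d,e\geq 1$, because $z_1$ is not constant modulo $f$. By minimality, $q$ does
not divide $g$, and does not divide all of the $H_i$. The polynomial $f(F)$ is
a multiple of $f$, and it equals $q(H)$ plus terms of degree less than $2d$. So
$q$ divides $q(H)$, and $(*)$ shows that $q$ does not divide $g(H)$. If $de>1$,
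then $g(H)$ is the leading form of $G(F)-z_1$, which is a multiple of $f$. This
is a contradiction, and so $d=1$.

Thus every automorphism of $X$ is the restriction of an affine-linear map
$T:W\arrow W$. An affine-linear map is determined by its restriction to $X$,
since no nonzero multiple of $f$ has degree at most 1. So $T$ is unique, and
the extension of the inverse automorphism is an inverse of $T$. An invertible
affine-linear map $T$ preserves $X$ exactly when $f\circ T=cf$ for some
$c\in k^*$. Homogenizing identifies the group of such maps with
$PGO(W\subset V)$.

(2) Represent an automorphism of $U$ by homogeneous polynomials
$F=(F_1,\ldots,F_n)$ of degree $d\geq 1$ with no common factor. Suppose that
$q(F)$ is divisible by an irreducible form $r$ not proportional to $q$. Then
the generic point of $\{r=0\}$ lies in $U$, is not a common zero of the $F_i$,
and is mapped into $Q$, which is impossible. So $q(F)=cq^d$ with $c\in k^*$. In
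the same way, the inverse is given by forms $G=(G_1,\ldots,G_n)$ of degree
$e\geq 1$ with no common factor, and $q(G)=c'q^e$ with $c'\in k^*$.

Since the composite is the identity, there is a form $h$ such that
$G_i(F)=hz_i$ for all $i$. Applying $q$ gives
$$h^2q=c'c^eq^{de}.$$
If $de>1$, then $q$ divides $h$, and hence every $G_i(F)$. This contradicts
$(*)$ with $H=F$, because some $G_i$ is not divisible by $q$. So $d=e=1$, and
$F$ is an invertible linear map with $q(F)=cq$. Conversely, $PGO(W)$ preserves
the dense open subset $U$ of $\P^{n-1}$ and acts faithfully on it.
\qed

The hypothesis $i_1(q)=1$ is automatic for anisotropic forms of dimension
$2^a+1$, by theorems of Hoffmann \cite{Hoffmann} and, in characteristic 2,
Hoffmann and Laghribi \cite{HL}. An invertible affine-linear map that preserves
the real unit sphere is orthogonal. So we recover \cite[Corollary 2.4]{Totaro}.

\begin{corollary}
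If $m$ is a power of 2, then every automorphism of the affine variety
$\{z_0^2+\cdots+z_m^2=1\}$ over $\R$ belongs to $O(m+1)$.
\end{corollary}

The method does not reach forms with $i_1(q)>1$, because Theorem \ref{odd}
fails for all of them. A line in $Q_K$ meets any hyperplane defined over $k$ in
a $K$-point, and that point is a rational map $Q\dashrightarrow Q$ which is not
dominant.

\end{document}
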